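\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\BB}{\dot B^{\frac12}_{2,\infty}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newtheorem{defi}{Definition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rmk}{Remark}[section]
\newtheorem{col}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\begin{document}
\title[3-D inhomogeneous Navier-Stokes equations with gravity]
{Global solutions of the 3-D inhomogeneous Navier-Stokes equations with gravity: falling drops of arbitrary density ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study an incompressible viscous fluid of variable density which fills $\R^3$ and moves under constant gravity. The density is only bounded, and it may have large jumps and vanish. If the total excess weight is small in $L^1$ and the initial velocity is small in $\dot B^{1/2}_{2,\infty}$, we prove that there is exactly one finite energy weak solution, and that it is strong for all positive times, with bounds uniform in time. In particular, a drop or a bubble of small Archimedes number keeps a regular boundary forever, whatever the density ratio, and without surface tension. We also prove that Stokes' law holds uniformly in time, derive the transport-Stokes system with a rate, and show that a drop released from rest sinks to infinity. The main tool is an endpoint estimate of Meyer-Yamazaki type for the linearized system, with a constant that depends on the density only through its upper bound.
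\end{abstract}
\maketitle

\section{Introduction}

This paper is concerned with the long time motion of a drop, a bubble or a cloud in an unbounded viscous fluid under gravity. The governing equations in $\R^+\times\R^3$ are
\begin{equation}\label{G}
\begin{cases}
\pa_t\rho+\dive(\rho u)=0,\qquad \dive u=0,\\
\rho(\pa_tu+u\cdot\na u)-\mu\Delta u+\na\Pi=-g(\rho-\rho_\infty)e_3,\\
(\rho,u)|_{t=0}=(\rho_0,u_0).
\end{cases}
\end{equation}
Here $\rho$ is the density, $u$ the velocity, $\mu>0$ the viscosity and $\rho_\infty>0$ the density of the ambient fluid, whose hydrostatic pressure has been absorbed into $\Pi$. It costs nothing to let the buoyancy be independent of the density, so we consider
\begin{equation}\label{S}
\begin{cases}
\pa_t\rho+\dive(\rho u)=0,\qquad \pa_t\theta+\dive(\theta u)=0,\qquad\dive u=0,\\
\rho(\pa_tu+u\cdot\na u)-\mu\Delta u+\na\Pi=-\theta e_3,\\
(\rho,\theta,u)|_{t=0}=(\rho_0,\theta_0,u_0).
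\end{cases}
\end{equation}
This is \eqref{G} when $\theta_0=g(\rho_0-\rho_\infty)$. It is the Boussinesq system without heat conduction when $\rho\equiv1$, and the transport-Stokes system of sedimentation \cite{Hofer,Mech} when $\rho\equiv0$.

System \eqref{S} is invariant under
$$(\rho,\theta,u)\mapsto(\rho,\lambda^3\theta,\lambda u)(\lambda^2t,\lambda x).$$
Hence $L^1$ is critical for $\theta$, while $\dot H^{\frac12}$, $\BB$ and $L^{3,\infty}$ are critical for $u$.

Without gravity, the global theory for bounded densities is well developed. Weak solutions are treated in the book of Lions \cite{Lions}, where the problem of the regularity of density patches is raised. Strong solutions with vacuum were constructed in \cite{CHW,DM}. Zhang \cite{Zhang} obtained global solutions for velocities small in $\dot B^{1/2}_{2,1}$, and Danchin and Wang \cite{DW} proved their uniqueness. The space $\dot H^{\frac12}$ was reached by Hao, Shao, Wei and Zhang \cite{HSWZ}, and Abidi, Gui and Zhang \cite{AGZ} showed that smallness is needed only in $\BB$. The following result covers all small data in that space.

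\begin{thm}[\cite{HSWZZ}]\label{known1}
Let $\mu=1$, $\theta_0=0$, $0\le\rho_0\in L^\infty$ and $\rho_0\not\equiv0$. If $u_0$ is solenoidal and small in $\BB$, then \eqref{S} has a global solution, unique in its class, with $\sqrt\rho\,u\in L^\infty(\R^+;L^{3,\infty})$ and $t^{\frac14}\na u\in L^\infty(\R^+;L^2)$.
\end{thm}

All these solutions decay. With gravity the situation is different. The force is transported, so none of its Lebesgue norms decays. The potential energy is not bounded from below, and there is no Poincar\'e inequality. Moreover the velocity created by a net weight behaves like $|x|^{-1}$, which just fails to be in $\dot H^{\frac12}$ or in $L^3$. When the inertia is constant, these difficulties were overcome by Danchin and Paicu.

\begin{thm}[\cite{DP}]\label{known2}
Let $\mu=1$ and $\rho\equiv1$. Let $u_0\in L^{3,\infty}$ be solenoidal and $\theta_0\in L^1\cap L^{p,\infty}$ with $p>\frac32$. If $\|u_0\|_{L^{3,\infty}}+\|\theta_0\|_{L^1}$ is small, then \eqref{S} has a global solution with $u\in L^\infty(\R^+;L^{3,\infty})$.
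\end{thm}

See also \cite{GG} for temperature fronts. Theorem \ref{known2} relies on the endpoint estimate of Meyer \cite{Meyer} and Yamazaki \cite{Yam} for the Stokes semigroup. The known proofs of that estimate use $L^p$ bounds for the semigroup, which are not available for a rough density of large variation. For the full system, steady falling drops are known to exist when there is surface tension and the two densities are close \cite{EKS}. We know of no global regularity result for \eqref{G} with nonzero net weight, even for a ball released from rest. Our aim is to prove such a result for every density ratio.

We assume throughout that
\begin{equation}\label{data}
\begin{gathered}
0\le\rho_0\le\rho^*,\qquad (c_0-\rho_0)_+\in L^1\ \text{ for some }c_0>0,\\
0\not\equiv\theta_0\in L^1\cap L^\infty,\qquad u_0\in L^2\cap\BB,\qquad\dive u_0=0.
\end{gathered}
\end{equation}
The condition involving $c_0$ is qualitative, and no constant in our statements depends on it. For \eqref{G} it follows from $\rho_0-\rho_\infty\in L^1$.

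\begin{defi}\label{weak}
A finite energy weak solution is a triple $(\rho,\theta,u)$ with
$$0\le\rho\le\rho^*,\quad \theta\in L^\infty(\R^+;L^1\cap L^\infty),\quad \sqrt\rho\,u\in L^\infty_{\rm loc}([0,\infty);L^2),\quad u\in L^2_{\rm loc}([0,\infty);H^1).$$
It solves the conservative form of \eqref{S}, with its initial data, in the sense of distributions, the momentum equation being tested against solenoidal fields. It also satisfies, for a.e. $t>0$,
\begin{equation}\label{energy}
\frac12\|\sqrt\rho\,u(t)\|_{L^2}^2+\mu\int_0^t\|\na u\|_{L^2}^2\,ds\le\frac12\|\sqrt{\rho_0}\,u_0\|_{L^2}^2-\int_0^t\!\!\int\theta u^3\,dx\,ds.
\end{equation}
\end{defi}

The two dimensionless parameters of the problem are
$$\eps=\frac{\rho^*}{\mu^2}\|\theta_0\|_{L^1}\qquad\text{and}\qquad\kappa=\eps+\frac{\rho^*}{\mu}\|u_0\|_{\BB}.$$
For a drop, $\eps$ is the Archimedes number. We measure lengths in units of $\ell=(\|\theta_0\|_{L^1}/\|\theta_0\|_{L^\infty})^{1/3}$, times in units of $\rho^*\ell^2/\mu$, and densities in units of $\rho^*$. In these units
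\begin{equation}\label{units}
\mu=\rho^*=1,\qquad\|\theta_0\|_{L^1}=\|\theta_0\|_{L^\infty}=\eps.
\end{equation}
All estimates below are written in the units \eqref{units}, and $\sigma(t)=\min(t,1)$. We can now state our results.

\begin{thm}\label{main}
There are absolute constants $\mathfrak c,C>0$ with the following property. If \eqref{data} holds and $\kappa\le\mathfrak c$, then \eqref{S} has exactly one finite energy weak solution. For all $t>0$ it satisfies
\begin{equation}\label{m1}
\|\sqrt\rho\,u(t)\|_{L^{3,\infty}}+\sigma^{\frac14}\|\na u(t)\|_{L^2}+\sigma^{\frac12}\|u(t)\|_{L^\infty}+\sigma^{\frac34}\|\na^2u(t)\|_{L^2}\le C\kappa,
\end{equation}
and for $0<s<t$,
\begin{equation}\label{m2}
\int_s^t\|\na u\|_{L^\infty}\,dt'\le C\kappa\Bigl(1+t-s+\log\frac ts\Bigr).
\end{equation}
If moreover $u_0\in H^1$, then $\na u\in L^1_{\rm loc}([0,\infty);C^{0,\alpha})$ for every $\alpha\in(0,\frac12)$.
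\end{thm}

\begin{col}\label{drop}
Let $\Omega_0$ be a bounded $C^{1,\alpha}$ domain with $0<\alpha<\frac12$. Let $u_0=0$, and let $\rho_0$ equal $\rho_1\ge0$ in $\Omega_0$ and $\rho_\infty\ne\rho_1$ outside. If
$$g\,\max(\rho_1,\rho_\infty)\,|\rho_1-\rho_\infty|\,|\Omega_0|\le\mathfrak c\,\mu^2,$$
then \eqref{G} has a unique global solution. At every time its density equals $\rho_1$ in a domain $\Omega_t$ which is $C^{1,\alpha}$-diffeomorphic to $\Omega_0$, and $\rho_\infty$ outside.
\end{col}

To describe the motion, let $U[\theta]=-(-\Delta)^{-1}\mathbb P(\theta e_3)$ be the velocity given by Stokes' law, where $\mathbb P$ is the Leray projector.

\begin{thm}\label{long}
The solution of Theorem \ref{main} has the following properties.
\begin{itemize}
\item[(1)] For all $t>0$,
\begin{equation}\label{l1}
\|\na(u-U[\theta])(t)\|_{L^2}\le C\kappa\bigl(t^{-\frac14}+\eps^{\frac12}\bigr).
\end{equation}
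\item[(2)] Let $\theta^S\in L^\infty(\R^+;L^1\cap L^\infty)$ solve $\pa_t\theta^S+\dive(\theta^SU[\theta^S])=0$ with initial value $\theta_0$. Then
\begin{equation}\label{l2}
\|(\theta-\theta^S)(t)\|_{\dot H^{-1}}\le C\kappa\,\eps^{\frac14}e^{C\eps t}.
\end{equation}
\item[(3)] Suppose that $u_0=0$, $\theta_0\ge0$ and $|x|\theta_0\in L^1$. Let $Z(t)=\eps^{-1}\int x_3(\theta_0-\theta(t))\,dx$ be the descent of the center of mass. Then for all large $t$,
\begin{equation}\label{l3}
\frac{\sqrt{\eps t}}{C(1+\eps\log t)^{\frac32}}\le\frac1\eps\int_0^t\|\na u\|_{L^2}^2\,ds\le Z(t)\le C\eps t.
\end{equation}
\end{itemize}
\end{thm}

\begin{rmk}
\begin{itemize}
\item[(1)] Both smallness conditions are scaling invariant. Nothing is assumed on the oscillation of $\rho_0$ or on $\|\theta_0\|_{L^\infty}$. In \eqref{S} the density need not have a limit at infinity. In Corollary \ref{drop} the case $\rho_1=0$ is a vacuum bubble.
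\item[(2)] If $u_0=0$, then $\kappa=\eps$. The quantities $\theta$ and $U[\theta]$ have size $\eps$, and the drop deforms on the time scale $\eps^{-1}$. Thus \eqref{l1} gives Stokes' law, after an initial layer, with an error $O(\eps^{1/2})$ relative to this size for all times. Estimate \eqref{l2} derives the transport-Stokes system from \eqref{G}, with relative error $O(\eps^{1/4})$ on the time scale $\eps^{-1}$.
\item[(3)] By \eqref{l3}, the drop sinks to infinity and the total dissipation is infinite. The case of a bubble follows by reflection. We do not know the true growth of $Z$, and we do not treat large $\eps$ or two different viscosities.
\end{itemize}
\end{rmk}

\noindent{\bf Scheme of the proof and organization of the paper.}

In Section \ref{S2} we introduce a critical norm adapted to the density, namely the $K$-functional between $L^2(\rho\,dx)$ and $\dot H^1$.

In Section \ref{S3} we prove the endpoint estimate, Proposition \ref{endpoint}, by duality and energy estimates alone. Interpolation between energy estimates for the linearized system goes back to \cite{Zhang}, and negative regularity was reached by duality in \cite{Dan}. That the $H^1$ estimate closes under smallness in a weak critical norm was observed in \cite{AGZ}; we use the weighted $L^{3,\infty}$ form of \cite{HSWZZ}.

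Section \ref{S4} proves Theorem \ref{main}. Subtracting $U[\theta]$ makes the force proportional to $\rho$, which lets us treat buoyancy inside the vacuum. For uniqueness we estimate the difference of densities in $\dot W^{-1,3}$ as in \cite{HSWZ}, and we compare with solutions having truncated data as in \cite{Barker,HSWZZ}.

Section \ref{S5} proves Theorem \ref{long}. Appendix \ref{App} lists the standard facts that we use.

\medskip\noindent{\bf Notations.} We write $\|\cdot\|$ for the $L^2(\R^3)$ norm, $\|\cdot\|_p$ for the $L^p$ norm and $\|\cdot\|_{p,q}$ for the Lorentz norm. The space of solenoidal $H^k$ fields is $H^k_{\rm div}$, and $H^\infty=\bigcap_kH^k$. We set $D_t=\pa_t+u\cdot\na$ and $\dot u=D_tu$. The letters $C,c$ denote absolute positive constants, and $\dot\Delta_j,\dot S_j$ are the Littlewood-Paley operators. From now on \eqref{units} is in force.

\section{Preliminaries}\label{S2}

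H\"older's inequality in Lorentz spaces and the embedding $\dot H^1\hookrightarrow L^{6,2}$ give
\begin{equation}\label{prod}
\bigl\|\sqrt\rho\,|u|\,h\bigr\|\le C\|\sqrt\rho\,u\|_{3,\infty}\|\na h\|.
\end{equation}

In this section $\rho-1\in H^\infty$ and $0<\inf\rho\le\rho\le1$. No constant depends on $\inf\rho$. For $v,\phi\in H^\infty_{\rm div}$ and $L>0$ we define
\begin{gather*}
K_\rho(L,v)^2=\min_{b\in H^1_{\rm div}}\bigl(\|\sqrt\rho\,(v-b)\|^2+L^2\|\na b\|^2\bigr),\qquad
[v]_\rho=\sup_{L>0}L^{-\frac12}K_\rho(L,v),\\
\cN_\rho(\phi)=\sup\Bigl\{\int\rho\,\phi\cdot b\,dx:\ b\in H^1_{\rm div},\ \|\na b\|\le1\Bigr\}.
\end{gather*}
Note that $[\cdot]_\rho$ satisfies the triangle inequality.

\begin{lem}\label{K1}
We have
\begin{equation}\label{emb}
\|\sqrt\rho\,v\|_{3,\infty}\le C[v]_\rho\le C\|v\|_{\BB}.
\end{equation}
If $\cN_\rho(\phi)<\infty$, then
\begin{equation}\label{pair}
\Bigl|\int\rho\,v\cdot\phi\,dx\Bigr|\le\sqrt2\,[v]_\rho\,\|\sqrt\rho\,\phi\|^{\frac12}\cN_\rho(\phi)^{\frac12}.
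\end{equation}
\end{lem}

\begin{proof}
The second inequality in \eqref{emb} follows by taking $b=\dot S_jv$ with $2^{-j}\approx L$.

For the first, let $b$ be the minimizer at scale $L$. Then $\|\sqrt\rho(v-b)\|\le[v]_\rho L^{\frac12}$ and $\|b\|_6\le C[v]_\rho L^{-\frac12}$. Therefore
$$\bigl|\{|\sqrt\rho\,v|>2\lambda\}\bigr|\le[v]_\rho^2L\lambda^{-2}+C[v]_\rho^6L^{-3}\lambda^{-6},$$
and we choose $L=[v]_\rho/\lambda$.

Finally, writing $v=(v-b)+b$ gives
$$\Bigl|\int\rho\,v\cdot\phi\,dx\Bigr|\le K_\rho(L,v)\bigl(\|\sqrt\rho\,\phi\|^2+L^{-2}\cN_\rho(\phi)^2\bigr)^{\frac12}.$$
The choice $L=\cN_\rho(\phi)/\|\sqrt\rho\,\phi\|$ yields \eqref{pair}.
\end{proof}

\begin{lem}\label{K2}
Let $v\in H^\infty_{\rm div}$, $L>0$ and $K=K_\rho(L,v)$. There is $\phi\in H^\infty_{\rm div}$ such that
\begin{equation}\label{phi}
\int\rho\,v\cdot\phi\,dx=K^2,\qquad\|\sqrt\rho\,\phi\|\le K,\qquad\cN_\rho(\phi)\le LK.
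\end{equation}
Moreover $\|\na v\|\le\sup_{L>0}L^{-1}K_\rho(L,v)$.
\end{lem}

\begin{proof}
Let $b$ be the minimizer and $\phi=v-b$. The Euler-Lagrange equation is
$$\int\rho\,\phi\cdot z\,dx=L^2\int\na b:\na z\,dx\qquad\text{for all }z\in H^1_{\rm div}.$$
Thus $-L^2\Delta b=\mathbb P(\rho(v-b))$, so that $b\in H^\infty$, and $\cN_\rho(\phi)\le L^2\|\na b\|\le LK$. Taking $z=b$ gives the identity in \eqref{phi}.

Since $K\le L\|\na v\|$, we have $b\to v$ in $L^2$ as $L\to0$. As $\|\na b\|\le K/L$, the last claim follows by weak lower semicontinuity.
\end{proof}

\section{The endpoint estimate for the linearized system}\label{S3}

In this section $(\rho,u)$ is given on a time interval $[0,T_0]$ and satisfies
\begin{equation}\label{H}
\begin{gathered}
\rho-1,\ u\in C^\infty([0,T_0];H^\infty),\qquad 0<\inf\rho\le\rho\le1,\\
\dive u=0,\qquad D_t\rho=0,\qquad\sup_t\|\sqrt\rho\,u(t)\|_{3,\infty}\le\delta_0.
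\end{gathered}
\end{equation}
The absolute constant $\delta_0$ is fixed, by \eqref{prod}, so that $\|\sqrt\rho\,u\cdot\na v\|\le\frac18\|\na^2v\|$. We study solutions in $C^\infty([0,T_0];H^\infty)$ of
\begin{equation}\label{L}
\rho D_tv-\Delta v+\na q=F,\qquad\dive v=0.
\end{equation}
Inside $[v(t)]$ and $\cN(v(t))$ the density is always $\rho(t)$.

Assumption \eqref{H} is preserved when $(\rho,u)(s)$ is replaced by the reversed pair $(\rho,-u)(t-s)$. Let $v$ solve \eqref{L} on $[t-T,t]$, and let $z$ solve the reversed system on $[0,T]$ with force $\tilde F$. Differentiating $\int\rho(t-s)v(t-s)\cdot z(s)\,dx$ in $s$, we obtain
\begin{equation}\label{dual}
\begin{split}
&\int(\rho v)(t)\cdot z(0)\,dx+\int_0^T\!\!\int v(t-s)\cdot\tilde F(s)\,dx\,ds\\
&\qquad=\int(\rho v)(t-T)\cdot z(T)\,dx+\int_0^T\!\!\int F(t-s)\cdot z(s)\,dx\,ds.
\end{split}
\end{equation}

\begin{lem}\label{H1}
If $F=\sqrt\rho\,h$, then
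\begin{equation}\label{E1}
\frac d{dt}\|\na v\|^2+c\bigl(\|\sqrt\rho\,v_t\|^2+\|\na^2v\|^2\bigr)\le C\|h\|^2.
\end{equation}
\end{lem}

\begin{proof}
Applying $\mathbb P$ to \eqref{L} gives $\|\na^2v\|\le\|\sqrt\rho\,v_t\|+\frac18\|\na^2v\|+\|h\|$. Testing \eqref{L} with $v_t$ gives
$$\frac12\frac d{dt}\|\na v\|^2+\|\sqrt\rho\,v_t\|^2\le\|\sqrt\rho\,v_t\|\Bigl(\|h\|+\frac18\|\na^2v\|\Bigr).$$
These two inequalities imply \eqref{E1}.
\end{proof}

\begin{prop}\label{hom}
Let $v$ solve \eqref{L} with $F=0$. Set $a=\|\sqrt\rho\,v(0)\|$ and $N=\cN(v(0))$, and assume $N<\infty$. Then for $0<T\le T_0$,
\begin{gather}
\|\sqrt\rho\,v(T)\|\le C\min\bigl(a,\,T^{-\frac12}N\bigr),\qquad\cN(v(T))\le CN,\label{h1}\\
\int_0^T\|v\|_{\dot B^{\frac32}_{2,1}}\,dt\le C\sqrt{aN},\qquad\int_0^T\|\sqrt\rho\,v\|_{3,1}\,dt\le CT^{\frac14}N.\label{h2}
\end{gather}
\end{prop}

\begin{proof}
We have the energy identity
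\begin{equation}\label{E0}
\frac d{dt}\|\sqrt\rho\,v\|^2+2\|\na v\|^2=0.
\end{equation}
Together with \eqref{E1} multiplied by $t$, it gives
\begin{equation}\label{lev0}
\|\sqrt\rho\,v(T)\|^2+\int_0^T\bigl(\|\na v\|^2+t\|\na^2v\|^2\bigr)\,dt\le Ca^2.
\end{equation}

Next we apply \eqref{dual} with $t=T$. Let $z(0)=b\in H^\infty_{\rm div}$ and $\tilde F(s)=(\sqrt\rho\,h)(T-s)$. By Lemma \ref{H1} for the reversed system,
$$\int(\rho v)(T)\cdot b\,dx+\int_0^T\!\!\int\sqrt\rho\,v\cdot h\,dx\,dt\le N\|\na z(T)\|\le CN\bigl(\|\na b\|+\|h\|_{L^2(0,T;L^2)}\bigr).$$
The choice $h=0$ gives $\cN(v(T))\le CN$. The choice $b=0$, $h=\sqrt\rho\,v$ gives $\int_0^T\|\sqrt\rho\,v\|^2dt\le CN^2$. Multiplying \eqref{E0} by $t$ and \eqref{E1} by $t^2$, we then get
\begin{equation}\label{lev1}
T\|\sqrt\rho\,v(T)\|^2+\int_0^T\bigl(\|\sqrt\rho\,v\|^2+t\|\na v\|^2+t^2\|\na^2v\|^2\bigr)\,dt\le CN^2.
\end{equation}
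This proves \eqref{h1}.

Let $I_k=[2^k,2^{k+1}]\cap[0,T]$ for $k\in\Z$. By \eqref{interp}, \eqref{lev0} and \eqref{lev1},
\begin{align*}
\int_{I_k}\|v\|_{\dot B^{\frac32}_{2,1}}\,dt&\le C2^{\frac k2}\|\na v\|_{L^2(I_k;L^2)}^{\frac12}\|\na^2v\|_{L^2(I_k;L^2)}^{\frac12}\le C\min\bigl(2^{\frac k4}a,\,2^{-\frac k4}N\bigr),\\
\int_{I_k}\|\sqrt\rho\,v\|_{3,1}\,dt&\le C2^{\frac k2}\|\sqrt\rho\,v\|_{L^2(I_k;L^2)}^{\frac12}\|\na v\|_{L^2(I_k;L^2)}^{\frac12}\le C2^{\frac k4}N.
\end{align*}
Summing over the $k$ with $2^k\le T$ gives \eqref{h2}.
\end{proof}

\begin{prop}\label{endpoint}
Let $v$ solve \eqref{L} on $[t-T,t]\subset[0,T_0]$. Then
\begin{equation}\label{A}
[v(t)]\le C[v(t-T)]+C\sup_{[t-T,t]}\|F\|_{\dot B^{-\frac32}_{2,\infty}}.
\end{equation}
If $F=\sqrt\rho\,h$, then
\begin{equation}\label{B}
\|\na v(t)\|\le C\min\bigl(\|\na v(t-T)\|,\,T^{-\frac14}[v(t-T)]\bigr)+CT^{\frac14}\sup_{[t-T,t]}\|h\|_{\frac32,\infty}.
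\end{equation}
\end{prop}

\begin{proof}
Fix $L>0$ and let $K=K_{\rho(t)}(L,v(t))$. Take $\phi$ from Lemma \ref{K2}, and let $z$ solve the reversed system with $z(0)=\phi$ and $\tilde F=0$. Proposition \ref{hom} applies to $z$ with $a\le K$ and $N\le LK$, and \eqref{dual} becomes
\begin{equation}\label{KK}
K^2=\int(\rho v)(t-T)\cdot z(T)\,dx+\int_0^T\!\!\int F(t-s)\cdot z(s)\,dx\,ds.
\end{equation}
By \eqref{pair}, \eqref{h1} and \eqref{h2}, the right-hand side is at most
$$C\Bigl([v(t-T)]+\sup\|F\|_{\dot B^{-\frac32}_{2,\infty}}\Bigr)\sqrt{aN}.$$
Since $\sqrt{aN}\le L^{\frac12}K$, this proves \eqref{A}.

Now let $F=\sqrt\rho\,h$. By \eqref{h1}, the first term in \eqref{KK} is at most $CN\|\na v(t-T)\|$. By \eqref{pair} and \eqref{h1}, it is also at most $CNT^{-\frac14}[v(t-T)]$. By \eqref{h2}, the second term is at most $CNT^{\frac14}\sup\|h\|_{\frac32,\infty}$. Since $N\le LK$, the quotient $K/L$ is bounded by the right-hand side of \eqref{B} for every $L$. We conclude by the last assertion of Lemma \ref{K2}.
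\end{proof}

\begin{rmk}
The space $\dot B^{-3/2}_{2,\infty}$ contains $L^1$ and the divergences of $L^{3/2,\infty}$ tensors. In view of \eqref{emb}, estimate \eqref{A} is thus a variable density form of the estimate in \cite{Meyer,Yam}. Its constant is independent of $T$.
\end{rmk}

\section{The proof of Theorem \ref{main}}\label{S4}

We first derive a priori estimates. Consider data such that
\begin{equation}\label{smooth}
\rho_0-1,\ \theta_0\in C_c^\infty,\qquad 0<\rho_0\le1,\qquad\int\theta_0\,dx=0,\qquad u_0\in H^\infty_{\rm div}.
\end{equation}
Suppose that, for some $0<\eps\le\kappa$ and $\tau\in[0,1]$,
\begin{equation}\label{size}
\|\theta_0\|_1,\ \|\theta_0\|_\infty\le\eps,\qquad\|u_0\|_{\BB}\le\kappa,\qquad\tau^{\frac14}\|\na u_0\|\le\kappa.
\end{equation}
The last condition is empty when $\tau=0$. We set $\sigma_\tau(t)=\min(t+\tau,1)$.

Let $(\rho,\theta,u)$ be the smooth solution on its maximal interval $[0,T^*)$, given by Lemma \ref{classical}. All the $L^p$ norms of $\theta(t)$ are at most $\eps$. Since $\theta(t)$ has compact support and zero integral, $U=U[\theta]$ is smooth in time with values in $H^\infty$. This is the only use of the condition $\int\theta_0\,dx=0$, which will disappear in the limit.

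\begin{prop}\label{first}
If $\kappa$ is small enough, then for $0<t<T^*$,
\begin{gather}
\|\sqrt\rho\,u(t)\|_{3,\infty}+[u(t)]\le C\kappa,\label{a1}\\
\|\na(u-U)(t)\|\le C\kappa\bigl(t^{-\frac14}+\eps^{\frac12}\bigr),\label{a2}\\
\|\na u(t)\|+\|\na(u-U)(t)\|\le C\kappa\,\sigma_\tau(t)^{-\frac14}.\label{a3}
\end{gather}
\end{prop}

\begin{proof}
As long as $\|\sqrt\rho\,u\|_{3,\infty}\le\delta_0$, we may apply \eqref{A} with $v=u$ and $F=-\theta e_3$. By \eqref{emb} and $L^1\hookrightarrow\dot B^{-3/2}_{2,\infty}$, this gives \eqref{a1}. Since $\sqrt\rho\,u$ is continuous in time with values in $L^3$, a continuity argument shows that \eqref{H} and \eqref{a1} hold on every compact subinterval of $[0,T^*)$, provided $\kappa$ is small.

The field $w=u-U$ solves \eqref{L} with
$$F=\sqrt\rho\,h,\qquad h=-\sqrt\rho\,(U_t+u\cdot\na U).$$
Standard estimates for the Stokes system give
$$\|U\|_{\BB}+\|\na U\|+\|\na U\|_3+\|\na^2U\|\le C\eps.$$
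In particular $[w(t)]\le C\kappa$. As $\theta_t=-\dive(\theta u)$, the field $U_t$ is the convolution of $\theta u$ with a kernel bounded by $C|x|^{-2}$. Hence
$$\|U_t\|_{\frac32,\infty}+\|U_t\|\le C\bigl(\|\theta u\|_1+\|\theta u\|_{\frac65}\bigr)\le C\eps\|\na u\|.$$
Using \eqref{a1} and \eqref{prod} for the convective term, we obtain
\begin{equation}\label{hh}
\|h\|_{\frac32,\infty}+\|h\|+\|U_t\|\le C\eps\bigl(\kappa+\|\na w\|\bigr).
\end{equation}

Let $m(t)=\min(t,\eps^{-2})$. Fix $T_1<T^*$ and let $Y=\sup_{t\le T_1}m(t)^{\frac14}\|\na w(t)\|$. We apply \eqref{B} with $T=m(t)/2$. On $[t-T,t]$ we have $m\ge m(t)/2$, so
$$m(t)^{\frac14}\|\na w(t)\|\le C\kappa+C\eps m(t)^{\frac12}\kappa+C\eps m(t)^{\frac14}Y\le C\kappa+C\eps^{\frac12}Y.$$
Thus $Y\le C\kappa$, which is \eqref{a2}.

For $0<t\le\tau$, we apply \eqref{B} with $T=t$ and get
$$\|\na w(t)\|\le C\kappa\tau^{-\frac14}+C\eps\Bigl(\kappa+\sup_{[0,t]}\|\na w\|\Bigr).$$
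Hence $\|\na w(t)\|\le C\kappa\tau^{-\frac14}$ for these $t$. Together with \eqref{a2}, this gives \eqref{a3}.
\end{proof}

\begin{prop}\label{second}
If $\kappa$ is small enough, then $T^*=\infty$. For $t>0$, let $J_t=[t-\frac14\sigma(t),t]$. Then
\begin{equation}\label{a4}
\bigl\|(\sqrt\rho\,u_t,\sqrt\rho\,\dot u,\na^2u)(t)\bigr\|^2+\int_{J_t}\Bigl(\|(\na u_t,\na\dot u)\|^2+\|\na^2u\|_6^2\Bigr)\,ds\le\frac{C\kappa^2}{\sigma(t)\,\sigma_\tau(t)^{\frac12}}.
\end{equation}
Moreover, for $0\le s<t$,
\begin{equation}\label{a5}
\int_s^t\Bigl(\|\na u\|_\infty+\sigma^{\frac32}\|\na\dot u\|^2\Bigr)\,dt'\le C\kappa\Bigl(1+t-s+\log\frac{\sigma_\tau(t)}{\sigma_\tau(s)}\Bigr).
\end{equation}
\end{prop}

\begin{proof}
Set
$$B=\|\sqrt\rho\,u_t\|^2+\eps^2,\qquad M=\|\na u\|^{\frac12}\|\na^2u\|^{\frac12}.$$
Then $\|u\|_\infty+\|\na u\|_3\le CM$. From the momentum equation and the choice of $\delta_0$,
\begin{equation}\label{ell}
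\|\na^2u\|+\|\sqrt\rho\,\dot u\|\le CB^{\frac12},\qquad\|\na^2u\|_6\le C\bigl(\|\na\dot u\|+\eps\bigr).
\end{equation}
Consequently $\|\na\dot u\|\le\|\na u_t\|+CMB^{\frac12}$.

We differentiate the momentum equation in time and test it with $u_t$. Using the two transport equations, we find
$$\frac12B'+\|\na u_t\|^2=-\int\rho\,u\cdot\na(\dot u\cdot u_t)\,dx-\int\rho\,(u_t\cdot\na u)\cdot u_t\,dx-\int\theta\,u\cdot\na u_t^3\,dx.$$
The three integrals are bounded respectively by
$$CMB^{\frac12}\bigl(\|\na\dot u\|+\|\na u_t\|\bigr),\qquad CMB^{\frac12}\|\na u_t\|,\qquad C\eps\|\na u\|\|\na u_t\|.$$
Since $\eps\le B^{\frac12}$ and $M^2\le C\|\na u\|B^{\frac12}$, Young's inequality yields
\begin{equation}\label{ode}
B'+c\|(\na u_t,\na\dot u)\|^2\le C\gamma B,\qquad\gamma=\|\na u\|B^{\frac12}+\|\na u\|^2.
\end{equation}

Fix $t<T^*$, write $\sigma=\sigma(t)$ and $\sigma_\tau=\sigma_\tau(t)$, and let $I=[t-\frac12\sigma,t]$. On $I$ both weights are at least half their values at $t$. Lemma \ref{H1} for $w$, with \eqref{hh} and \eqref{a3}, gives
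$$\int_IB\,ds\le C\kappa^2\sigma_\tau^{-\frac12},\qquad\text{and hence}\qquad\int_I\gamma\,ds\le C\kappa^2.$$
Choose a time in the first half of $I$ at which $B\le C\kappa^2\sigma^{-1}\sigma_\tau^{-\frac12}$. Gronwall's lemma for \eqref{ode} from that time, together with \eqref{ell}, proves \eqref{a4}.

By \eqref{interp} and \eqref{a4},
$$\int_{J_t}\|\na u\|_\infty\,ds\le C\sigma^{\frac34}\sup_{J_t}\|\na^2u\|^{\frac12}\,\|\na^2u\|_{L^2(J_t;L^6)}^{\frac12}\le C\kappa\Bigl(\frac\sigma{\sigma_\tau}\Bigr)^{\frac14}.$$
The integral of $\sigma^{\frac32}\|\na\dot u\|^2$ over $J_t$ obeys the same bound. To get \eqref{a5}, cover $[s,t]$ by consecutive intervals of this form. Those with right endpoint below $\tau$ contribute a convergent geometric series. The number of the others is at most a constant times the bracket in \eqref{a5}.

Finally, the energy identity gives
\begin{equation}\label{engrow}
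\frac d{dt}\|\sqrt\rho\,u\|^2+\|\na u\|^2\le C\eps^2.
\end{equation}
Thus \eqref{a3}, \eqref{a5} and the continuation criterion of Lemma \ref{classical} show that $T^*=\infty$.
\end{proof}

We record two consequences. First, $\|u\|_\infty\le CM\le C\kappa\sigma^{-\frac12}$. Second,
$$\frac d{dt}\|\sqrt\rho\,(u-u_0)\|\le\|\sqrt\rho\,\dot u\|+\|\sqrt\rho\,u\cdot\na u_0\|,$$
so that
\begin{equation}\label{init}
\|\sqrt\rho\,(u(t)-u_0)\|\le C\kappa\,t^{\frac14}+t\|\na^2u_0\|\qquad\text{for }t\le1.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
{\it Step 1. Existence.}
Let $\eta\in C_c^\infty$ satisfy $0\le\eta\le1$ and $\int\eta\,dx=1$, and put $\eta_n=n^3\eta(n\,\cdot)$. Let $\chi_n\in C_c^\infty$ take values in $[0,1]$ and equal $1$ on $\{|x|\le n\}$. Define
\begin{gather*}
\rho_0^n=1-\Bigl(1-\frac1n\Bigr)\chi_n\,\eta_n*(1-\rho_0),\qquad u_0^n=\dot S_nu_0,\\
\theta_0^n=\eta_n*(\chi_n\theta_0)-n^{-3}\eta\Bigl(\frac\cdot n\Bigr)\int\chi_n\theta_0\,dx.
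\end{gather*}
These data satisfy \eqref{smooth}. They satisfy \eqref{size} with $2\eps$ and $C\kappa$ in place of $\eps$ and $\kappa$, for $\tau=0$ and for any $\tau\le1$ such that $\tau^{\frac14}\|\na u_0\|\le C\kappa$. Moreover $\theta_0^n\to\theta_0$ in $L^p$ for $1<p<\infty$. Let $(\rho^n,\theta^n,u^n)$ be the corresponding global solutions.

Since $\rho_0^n\ge\eta_n*\rho_0$, Jensen's inequality bounds the measure of $\{\rho^n(t)<c_0/2\}$ uniformly in $n$ and $t$. Therefore
$$\|v\|\le C_0\bigl(\|\sqrt{\rho^n}\,v\|+\|\na v\|\bigr)\qquad\text{for }v\in H^1,$$
with $C_0$ depending only on $\rho_0$. By \eqref{engrow} and Propositions \ref{first} and \ref{second}, we have $\|u^n(t)\|_{H^1}\le C_Tt^{-\frac14}$ on $(0,T]$. Also, $u^n$ is bounded in $L^\infty(s,T;H^2)\cap H^1(s,T;H^1)$ for $0<s<T$.

A subsequence thus converges to some $u$ in $C([s,T];H^1_{\rm loc})$ and in $L^2(0,T;H^1_{\rm loc})$, for all such $s$ and $T$. By Lemma \ref{DL}, $\rho^n$ and $\theta^n$ converge in $C([0,T];L^p_{\rm loc})$, $p<\infty$, to the solutions $\rho$ and $\theta$ of the transport equations with data $\rho_0$ and $\theta_0$. We can therefore pass to the limit in \eqref{S}.

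Particles move a bounded distance in bounded time, because $\|u^n\|_\infty\le C\kappa\sigma^{-\frac12}$. So the tails of $\theta^n$ are uniformly small in $L^{\frac65}$, and $\theta^n\to\theta$ in $C([0,T];L^{\frac65})$. The work of the force therefore converges, and \eqref{energy} holds for every $t$.

By lower semicontinuity, the limit satisfies the $L^{3,\infty}$ bound in \eqref{a1} and the estimates \eqref{a2}--\eqref{a5}. This gives \eqref{m1} and \eqref{m2}. If $\hat u_0$ has compact support, then $u_0^n=u_0$ for large $n$, and the limit satisfies \eqref{init} as well.

If $u_0\in H^1$, we may take $\tau>0$. For $3<p<6$, interpolation in \eqref{a4} gives
$$\int_{J_t}\|\na^2u\|_p\,ds\le C\kappa\,\tau^{-\frac14}\sigma(t)^{\frac3{2p}-\frac14}.$$
The exponent of $\sigma$ is positive, so $\na^2u\in L^1_{\rm loc}([0,\infty);L^p)$. The last assertion of the theorem follows from the Sobolev embedding.

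\smallskip
{\it Step 2. A relative energy inequality.}
Let $(\rho,\theta,u)$ now be any finite energy weak solution. For $j\ge1$, let $(\bar\rho,\bar\theta,\bar u)$ be the solution built in Step 1 from the data $(\rho_0,\theta_0,\bar u_0)$, where $\bar u_0=\dot S_ju_0$. We have
\begin{equation}\label{trunc}
\|u_0-\bar u_0\|\le C\kappa2^{-\frac j2},\qquad\|\na\bar u_0\|\le C\kappa2^{\frac j2}.
\end{equation}
So $\bar u$ satisfies the above estimates with $\tau=4^{-j}$. In particular
$$\bar u\in L^\infty(0,T;H^1)\cap L^1(0,T;W^{1,\infty})\cap H^1(s,T;H^1)\qquad\text{for }0<s<T.$$
Put $v=u-\bar u$ and $\bar a=\bar u_t+\bar u\cdot\na\bar u$.

Since $\rho u\otimes u\in L^{\frac43}(0,T;L^2)$, the weak momentum equation can be tested on $[s,t]$ with $\bar u$. We also test the equation for $\rho$ with $\frac12|\bar u|^2$, and the strong momentum equation for $\bar u$ with $v$. Combining these identities with \eqref{energy}, we obtain for a.e. $s<t$
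\begin{equation}\label{rel}
\begin{split}
\frac12\|\sqrt\rho\,v(t)\|^2&+\int_s^t\|\na v\|^2\,dt'\le R(s)\\
&-\int_s^t\!\!\int\Bigl(\rho\,(v\cdot\na\bar u)\cdot v+(\rho-\bar\rho)\,\bar a\cdot v+(\theta-\bar\theta)v^3\Bigr)\,dx\,dt',
\end{split}
\end{equation}
where
$$R(s)=\frac12\|\sqrt{\rho_0}\,u_0\|^2+\int\rho\Bigl(\frac12|\bar u|^2-u\cdot\bar u\Bigr)(s)\,dx-\int_0^s\!\!\int\theta u^3\,dx\,dt'.$$

We claim that $R(s)\to\frac12\|\sqrt{\rho_0}\,(u_0-\bar u_0)\|^2$ as $s\to0$. For $b\in H^1_{\rm div}$ and a.e. $s\le1$, the weak formulation gives
$$\Bigl|\int\bigl((\rho u)(s)-\rho_0u_0\bigr)\cdot b\,dx\Bigr|\le C's^{\frac14}\|b\|_{H^1},\qquad\Bigl|\int(\rho(s)-\rho_0)|b|^2\,dx\Bigr|\le C's^{\frac12}\|b\|_{H^1}^2.$$
Here and below $C'$ may depend on the weak solution. Taking $b=\bar u(s)$ shows that
$$R(s)=\tfrac12\|\sqrt{\rho_0}\,(u_0-\bar u(s))\|^2+o(1).$$
The second estimate also holds for $\bar\rho$, with a constant depending on $j$. Applied to $b=\bar u(s)-\bar u_0$ and combined with \eqref{init}, it gives $\sqrt{\rho_0}\,(\bar u(s)-\bar u_0)\to0$ in $L^2$. The claim follows.

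\smallskip
{\it Step 3. Uniqueness.}
Define
$$\cE(t)^2=\|\sqrt\rho\,v\|_{L^\infty(0,t;L^2)}^2+\|\na v\|_{L^2(0,t;L^2)}^2.$$
Given $\varphi\in C_c^\infty$ and $t>0$, let $\varphi(s)$ solve $\pa_s\varphi+\bar u\cdot\na\varphi=0$ with $\varphi(t)=\varphi$. It is Lipschitz in space and compactly supported, so it is an admissible test function in the transport equations. We find
\begin{equation}\label{transp}
\int(\rho-\bar\rho)(t)\,\varphi\,dx=\int_0^t\!\!\int\rho\,v\cdot\na\varphi(s)\,dx\,ds,
\end{equation}
and the same identity with $\theta,\bar\theta$ in place of $\rho,\bar\rho$. If $\kappa$ is small, \eqref{a5} gives
$$\|\na\varphi(s)\|_p\le Ce^{t}(t/s)^{\frac18}\|\na\varphi\|_p\qquad\text{for }1\le p\le\infty,$$
uniformly in $j$. Moreover $\|\rho v\|_{L^4(0,t;L^3)}\le C\cE(t)$ and $\|\theta v\|_{L^2(0,t;L^2)}\le C'\cE(t)$. H\"older's inequality then yields
\begin{equation}\label{dens}
\begin{split}
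\Bigl|\int(\rho-\bar\rho)(t)\,\varphi\,dx\Bigr|&\le Ce^tt^{\frac34}\cE(t)\|\na\varphi\|_{\frac32},\\
\Bigl|\int(\theta-\bar\theta)(t)\,\varphi\,dx\Bigr|&\le C'e^tt^{\frac12}\cE(t)\|\na\varphi\|.
\end{split}
\end{equation}

By density, we may take $\varphi=\bar a\cdot v$ in the first inequality and $\varphi=v^3$ in the second. Note that $\|\na(\bar a\cdot v)\|_{\frac32}\le C\|\na\bar a\|\|\na v\|$. We insert these bounds into \eqref{rel}, use Young's inequality and let $s\to0$. This gives
$$\cE(t)^2\le C\|u_0-\bar u_0\|^2+\int_0^t\mathcal G\,\cE^2\,ds,$$
where
$$\mathcal G(s)=C\|\na\bar u\|_\infty+Ce^{2s}s^{\frac32}\|\na\bar a\|^2+C'e^{2s}s.$$

We apply \eqref{a5} separately on $[0,1]$ and on $[1,T]$. It gives $\int_0^T\mathcal G\,ds\le C\kappa j+C_T'$, where $C$ is absolute and $C_T'$ is independent of $j$. By \eqref{trunc} and Gronwall's lemma,
$$\cE(T)^2\le C2^{-j}e^{C\kappa j+C_T'}.$$
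If $\mathfrak c$ is small, this tends to $0$ as $j\to\infty$. By \eqref{dens}, every weak solution is then the limit, in the sense of distributions, of one and the same sequence $(\bar\rho,\bar\theta,\bar u)$. This proves uniqueness, and Theorem \ref{main} follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{drop}]
Apply Theorem \ref{main} with $\theta_0=g(\rho_0-\rho_\infty)$. By Lemma \ref{DL}, $\theta=g(\rho-\rho_\infty)$ for all times, so \eqref{S} reduces to \eqref{G}. Since $u\in L^1_{\rm loc}([0,\infty);C^{1,\alpha})$, its flow $X_t$ consists of $C^{1,\alpha}$ diffeomorphisms. We have $\rho(t)=\rho_0\circ X_t^{-1}$, and we take $\Omega_t=X_t(\Omega_0)$.
\end{proof}

\section{The proof of Theorem \ref{long}}\label{S5}

We write $U=U[\theta]$. Estimate \eqref{l1} is \eqref{a2}, which was passed to the limit in Step 1 above.

\begin{proof}[Proof of \eqref{l2}]
Let $U^S=U[\theta^S]$. This field is Lipschitz, so the $L^p$ norms of $\theta^S$ are conserved and $\|\na U^S\|_\infty\le C\eps$. Put $y(t)=\|(\theta-\theta^S)(t)\|_{\dot H^{-1}}$. We use \eqref{transp} for $\theta$, with $U^S$ in place of $\bar u$, and get
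$$y(t)\le\int_0^te^{C\eps(t-s)}\|\theta(u-U^S)\|\,ds\le C\eps\int_0^te^{C\eps(t-s)}\bigl(\|\na(u-U)\|+y\bigr)\,ds.$$
By \eqref{l1},
$$\eps\int_0^t\|\na(u-U)\|\,ds\le C\kappa\eps\bigl(t^{\frac34}+\eps^{\frac12}t\bigr)\le C\kappa\,\eps^{\frac14}e^{\eps t}.$$
Gronwall's lemma concludes the proof.
\end{proof}

\begin{proof}[Proof of \eqref{l3}]
Here $\kappa=\eps$ and we may take $\tau=1$, so $\|\na u\|\le C\eps$ for all times. Since $\eps Z(t)=-\int_0^t\!\int\theta u^3\,dx\,ds$, we have $Z(t)\le C\eps t$. The middle inequality in \eqref{l3} is \eqref{energy}. It remains to prove the first one. For $t\ge4$ set
$$\mathcal D=\int_0^t\|\na u\|^2\,ds,\qquad\mathcal I=\int_0^t\|\na U\|^2\,ds,\qquad\Lambda=1+\eps\log t.$$

The $(3,3)$ entry of the Oseen tensor is at least $(8\pi|x|)^{-1}$. As $\theta\ge0$, it follows that
\begin{equation}\label{pos}
\|\na U\|^2\ge\frac1{8\pi}\iint\frac{\theta(x)\theta(y)}{|x-y|}\,dx\,dy=\frac12\|\theta\|_{\dot H^{-1}}^2.
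\end{equation}
Hence
\begin{equation}\label{flux}
\|\theta u\|_1=\int\theta|u|\,dx\le\sqrt2\,\|\na U\|\|\na u\|.
\end{equation}
Let $R_0=\eps^{-1}\int|x|\theta_0\,dx$. By \eqref{flux}, $\int|x|\theta(s)\,dx\le\eps R_0+\sqrt{2\mathcal I\mathcal D}$ for $s\le t$. Jensen's inequality in \eqref{pos} now gives
$$\|\na U(s)\|^2\ge\frac{\eps^2}{16\pi\bigl(R_0+\eps^{-1}\sqrt{2\mathcal I\mathcal D}\bigr)}.$$
Integrating in $s$, we obtain
\begin{equation}\label{i1}
\eps^2t\le C\,\mathcal I\bigl(R_0+\eps^{-1}\sqrt{\mathcal I\mathcal D}\bigr).
\end{equation}

Next we bound $\mathcal I$ in terms of $\mathcal D$. Choose $n$ with $2^n\le\sqrt t<2^{n+1}$, and test the momentum equation with $V=\sum_{|j|\le n}\dot\Delta_jU$. This gives
$$-\int_0^t\!\!\int\theta V^3\,dx\,ds=\int(\rho u\cdot V)(t)\,dx+\int_0^t\!\!\int\bigl(\na u:\na V-\rho u\cdot(V_t+u\cdot\na V)\bigr)\,dx\,ds.$$
Since $\|\hat\theta\|_\infty+\|\theta\|\le C\eps$, Plancherel's identity shows that
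$$-\int\theta V^3\,dx\ge\|\na U\|^2-C\eps^22^{-n},\qquad\|\na V\|\le\|\na U\|.$$
Scaling the convolution kernels, we also have
$$\|\dot\Delta_jU\|_{\frac32,1}\le C\eps2^{-j},\qquad\|\dot\Delta_jU_t\|_{\frac32,1}\le C\|\theta u\|_1.$$
With $\|\sqrt\rho\,u\|_{3,\infty}\le C\eps$, \eqref{flux} and \eqref{prod}, these bounds give
\begin{gather*}
\Bigl|\int\rho u\cdot V\,dx\Bigr|\le C\eps^22^n,\qquad\Bigl|\int\rho u\cdot V_t\,dx\Bigr|\le C\eps n\|\na U\|\|\na u\|,\\
\Bigl|\int\rho u\cdot(u\cdot\na V)\,dx\Bigr|\le C\eps\|\na U\|\|\na u\|.
\end{gather*}
Therefore $\mathcal I\le C\eps^2\sqrt t+C\Lambda\sqrt{\mathcal I\mathcal D}$, and so
\begin{equation}\label{i2}
\mathcal I\le C\bigl(\eps^2\sqrt t+\Lambda^2\mathcal D\bigr).
\end{equation}

Suppose that $\mathcal D\le\beta\,\eps^{\frac32}\sqrt t\,\Lambda^{-\frac32}$ for some $\beta\le1$. Then \eqref{i2} gives $\mathcal I\le C\eps^{\frac32}\sqrt t\,\Lambda^{\frac12}$, and \eqref{i1} gives
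$$\eps^2t\le CR_0\,\eps^{\frac32}\sqrt t\,\Lambda^{\frac12}+C\beta^{\frac12}\eps^2t.$$
This is impossible when $\beta$ is a small absolute constant and $t$ is large. The first inequality in \eqref{l3} follows, and Theorem \ref{long} is proved.
\end{proof}

\appendix
\section{Standard facts on function spaces and smooth solutions}\label{App}

We use the homogeneous Besov spaces of \cite{BCD}, defined with nonnegative cut-off functions, and the Lorentz spaces of \cite{Gra}. The pairs $(\dot B^{-3/2}_{2,\infty},\dot B^{3/2}_{2,1})$ and $(L^{p,1},L^{p',\infty})$ are in duality. We have the embeddings
$$L^1\hookrightarrow\dot B^{-\frac32}_{2,\infty},\qquad\dot B^{\frac32}_{2,1}\hookrightarrow L^\infty,\qquad\dot H^1\hookrightarrow L^{6,2},$$
and the interpolation inequalities
\begin{equation}\label{interp}
\begin{gathered}
\|f\|_{\dot B^{\frac32}_{2,1}}\le C\|\na f\|^{\frac12}\|\na^2f\|^{\frac12},\qquad\|f\|_{3,1}\le C\|f\|^{\frac12}\|f\|_6^{\frac12},\\
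\|\na f\|_\infty\le C\|\na^2f\|^{\frac12}\|\na^2f\|_6^{\frac12}.
\end{gathered}
\end{equation}

The next lemma is the classical theory for a smooth density bounded away from zero; see \cite{LS,Dan04}. The unknown $\theta$ obeys the same transport equation as $\rho$ and enters the momentum equation as a source of order zero. It is carried along with $\rho$ in the usual iteration.

\begin{lem}\label{classical}
Under \eqref{smooth}, system \eqref{S} has a unique maximal solution with
$$\rho-1,\ \theta,\ u,\ \na\Pi\in C^\infty([0,T^*);H^\infty).$$
If $T^*<\infty$, then
$$\|u\|_{L^\infty(0,T^*;H^1)}+\|\na u\|_{L^1(0,T^*;L^\infty)}=\infty.$$
Under \eqref{H}, the linear system \eqref{L} with $v(0)\in H^\infty_{\rm div}$ and $F\in C^\infty([0,T_0];H^\infty)$ has a unique solution in $C^\infty([0,T_0];H^\infty)$.
\end{lem}

We also use the following case of the theory of DiPerna and Lions \cite{DiL}.

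\begin{lem}\label{DL}
Let $u\in L^1(0,T;H^1\cap L^\infty)$ be solenoidal. For bounded initial data, the equation $\pa_tf+\dive(fu)=0$ has a unique bounded solution, and the $L^p$ norms of this solution are conserved.

Let $u^n$ be solenoidal, bounded in the same space, and converge to $u$ in $L^1(0,T;L^1_{\rm loc})$. Let the initial data be uniformly bounded and converge in $L^1_{\rm loc}$. Then the corresponding solutions converge in $C([0,T];L^p_{\rm loc})$ for every $p<\infty$.
\end{lem}

\begin{thebibliography}{99}
\bibitem{AGZ} H. Abidi, G. Gui and P. Zhang, Global refined Fujita-Kato solution of 3-D inhomogeneous incompressible Navier-Stokes equations with large density, arXiv preprint, October 2024.
\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, {\it Fourier Analysis and Nonlinear Partial Differential Equations}, Springer, 2011.
\bibitem{Barker} T. Barker, Uniqueness results for weak Leray-Hopf solutions of the Navier-Stokes system with initial values in critical spaces, {\it J. Math. Fluid Mech.} 20 (2018).
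\bibitem{CHW} W. Craig, X. Huang and Y. Wang, Global wellposedness for the 3D inhomogeneous incompressible Navier-Stokes equations, arXiv:1301.7155.
\bibitem{Dan04} R. Danchin, Local and global well-posedness results for flows of inhomogeneous viscous fluids, {\it Adv. Differential Equations} 9 (2004).
\bibitem{Dan} R. Danchin, Global well-posedness for two-dimensional inhomogeneous viscous flows with rough data via dynamic interpolation, {\it Anal. PDE} 18 (2025).
\bibitem{DM} R. Danchin and P. B. Mucha, The incompressible Navier-Stokes equations in vacuum, {\it Comm. Pure Appl. Math.} 72 (2019).
\bibitem{DP} R. Danchin and M. Paicu, Existence and uniqueness results for the Boussinesq system with data in Lorentz spaces, {\it Phys. D} 237 (2008); arXiv:0806.4084.
\bibitem{DW} R. Danchin and S. Wang, Global unique solutions for the inhomogeneous Navier-Stokes equations with only bounded density, in critical regularity spaces, {\it Comm. Math. Phys.} 399 (2023).
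\bibitem{DiL} R. J. DiPerna and P.-L. Lions, Ordinary differential equations, transport theory and Sobolev spaces, {\it Invent. Math.} 98 (1989).
\bibitem{EKS} T. Eiter, M. Kyed and Y. Shibata, Falling drop in an unbounded liquid reservoir: steady-state solutions, arXiv:1912.04925.
\bibitem{GG} F. Gancedo and E. Garc\'ia-Ju\'arez, Regularity results for viscous 3D Boussinesq temperature fronts, {\it Comm. Math. Phys.} 376 (2020).
\bibitem{Gra} L. Grafakos, {\it Classical Fourier Analysis}, third edition, Springer, 2014.
\bibitem{HSWZ} T. Hao, F. Shao, D. Wei and Z. Zhang, Global well-posedness of inhomogeneous Navier-Stokes equations with bounded density, arXiv:2406.19907.
\bibitem{HSWZZ} T. Hao, F. Shao, D. Wei, P. Zhang and Z. Zhang, Global well-posedness and self-similar solution of the inhomogeneous Navier-Stokes system, arXiv:2412.00390.
\bibitem{Hofer} R. M. H\"ofer, Sedimentation of inertialess particles in Stokes flows, arXiv:1610.03748.
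\bibitem{LS} O. A. Ladyzhenskaya and V. A. Solonnikov, Unique solvability of an initial- and boundary-value problem for viscous incompressible nonhomogeneous fluids, {\it J. Soviet Math.} 9 (1978).
\bibitem{Lions} P.-L. Lions, {\it Mathematical Topics in Fluid Mechanics, Vol. 1: Incompressible Models}, Oxford University Press, 1996.
\bibitem{Mech} A. Mecherbet, Sedimentation of particles in Stokes flow, arXiv:1806.07795.
\bibitem{Meyer} Y. Meyer, Wavelets, paraproducts, and Navier-Stokes equations, in {\it Current Developments in Mathematics, 1996}, International Press.
\bibitem{Yam} M. Yamazaki, The Navier-Stokes equations in the weak-$L^n$ space with time-dependent external force, {\it Math. Ann.} 317 (2000).
\bibitem{Zhang} P. Zhang, Global Fujita-Kato solution of 3-D inhomogeneous incompressible Navier-Stokes system, {\it Adv. Math.} 363 (2020).
\end{thebibliography}

\end{document}
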